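# The Wang–Yau energy without admissibility: positivity, rigidity and global minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Wang–Yau quasi-local energy is nonnegative for every time function with convex shadow. This removes the two admissibility conditions that involve Jang's equation. The lower bound is uniform in the time function, so vanishing Wang–Yau mass forces the enclosed region to lie in a pp-wave. We deduce that a solution of the optimal embedding equation with $|\vec H|\le|\vec H_0|$ minimizes the energy globally, with no symmetry assumption. In particular, the Wang–Yau mass equals the Brown–York mass in the setting of Miao, Tam and Xie. Without the mean curvature inequality, we show that the Brown–York mass need not be even a local minimum, which answers their Question 1.

## 1. Introduction

Let $\Sigma$ be a spacelike two-sphere in a spacetime, with metric $\sigma$ and spacelike mean curvature vector $\vec H$. Let $\alpha_H$ be the normal connection form in the mean curvature gauge. All data are smooth.

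Let $\mathcal T$ be the set of functions $\tau$ for which $\sigma+d\tau^2$ has positive Gauss curvature. For $\tau\in\mathcal T$ this metric is realized by a convex surface $\hat\Sigma\subset\mathbb R^3$, the *shadow*, with mean curvature $\hat H$. The graph of $\tau$ over $\hat\Sigma$ is an isometric embedding $X_\tau$ of $\sigma$ into $\mathbb R^{3,1}$. With $w=\sqrt{1+|\nabla\tau|^2}$, the Wang–Yau energy [WY] is given by
$$
8\pi E(\tau)=\int_{\hat\Sigma}\hat H-\mathcal W_\tau,\qquad
\mathcal W_\tau=\min_\theta\int_\Sigma\Big(w|\vec H|\cosh\theta-\langle\nabla\theta,\nabla\tau\rangle-\alpha_H(\nabla\tau)\Big)dA .
$$

### Previous results

**Positivity.** Wang and Yau proved $E(\tau)\ge0$ under the dominant energy condition when $\tau\in\mathcal T$ is *admissible*. This means that Jang's equation with boundary value $\tau$ is solvable on a spanning hypersurface, and that a generalized mean curvature computed from the solution is positive. The mass $m_{WY}$ is the infimum of $E$ over admissible $\tau$.

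The solvability condition has been relaxed in [CWY, AKY, ZAY, Ch]. The sign condition, which depends on the interior Jang solution, has remained. Zhao, Andersson and Yau [ZAY, §3] ask whether it can be removed.

**Zero mass.** Chow [Ch] found nonflat pp-waves with $m_{WY}=0$. He proved that $m_{WY}=0$ forces a pp-wave if the null second fundamental forms of the Jang graphs along a minimizing sequence satisfy a uniform $C^2$ bound.

**Minimizers.** In the time-symmetric case, Miao, Tam and Xie [MTX] proved that the Brown–York mass $m_{BY}=E(0)$ is a local minimum if $H\le H_0$. They asked whether it always is. Miao and Tam [MT] treated large and small spheres. They also found abstract boundary data with positive Brown–York mass and indefinite second variation.

Chen, Wang and Yau [CWY] proved local minimality of every critical point with $|\vec H|<|\vec H_0|$. They obtained global minimality for $\tau=0$ when the metric and all competitors are axisymmetric.

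### New results

A *filling* of $\Sigma$ is a compact, connected, oriented three-dimensional initial data set $(\Omega,g,k)$ with the following properties.

- It satisfies the dominant energy condition.
- $\Sigma$ is a boundary component, with $H>|\operatorname{tr}_\Sigma k|$.
- Each other boundary component $\Sigma'$ satisfies either $H+\operatorname{tr}_{\Sigma'}k\ge0$ or $H-\operatorname{tr}_{\Sigma'}k\ge0$.

Mean curvatures refer to the normal pointing out of $\Omega$. In particular, apparent horizons are allowed as inner boundaries.

**Theorem A.** *Suppose $\Sigma$ has a filling. There is a number $s_*\ge1$, a Dirac eigenvalue determined by $(\sigma,|\vec H|,\alpha_H)$, with the following properties.*

1. *For every $\tau\in\mathcal T$,*
$$8\pi E(\tau)\ \ge\ (s_*-1)\int_\Sigma|\vec H|\sqrt{1+|\nabla\tau|^2}\,dA\ \ge\ 0 .$$
2. *$E(\tau)=0$ if and only if $X_\tau$ extends to an isometric embedding of $(\Omega,g)$ into $\mathbb R^{3,1}$ with second fundamental form $k$.*
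3. *If $s_*=1$, and in particular if $m_{WY}=0$, then $(\Omega,g,k)$ carries a nonzero parallel spacetime spinor and embeds in a pp-wave.*

Here a pp-wave is a spacetime with a parallel null vector field and flat wave fronts. By Chow's example, it cannot be replaced by Minkowski space in part 3.

**Theorem B.** *Let $\tau_0\in\mathcal T$ be a critical point of $E$. Suppose the mean curvature vector $\vec H_0$ of $X_{\tau_0}$ is spacelike and $|\vec H|\le|\vec H_0|$. Then*
$$E(\tau)\ge E(\tau_0)\quad\text{for all }\tau\in\mathcal T .$$
*The minimizer is unique up to constants if $|\vec H|<|\vec H_0|$ on a dense set, or if $\tau_0=0$ and $|\vec H|\not\equiv|\vec H_0|$. In particular, $m_{WY}=m_{BY}$ under the hypotheses of [MTX, Theorem 1.1].*

**Theorem C.** *There is a smooth strictly convex domain in the unit sphere $S^3$, with $k=0$, for which $\tau=0$ is not a local minimum of $E$. Its boundary has positive Gauss and mean curvature, and $m_{WY}<m_{BY}$.*

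Theorems A and B rest on a sharp inequality on the two-sphere, Theorem D below. Its proof uses neither Jang's equation nor the positive mass theorem. It combines the spinorial Weierstrass representation [KS, Ko], a saddle point argument in the style of Rabinowitz [Rab], and a monotonicity along parallel surfaces modelled on that of Shi and Tam [ST].

## 2. Reduction to an inequality on the sphere

Given a metric on $S^2$, take a local oriented orthonormal coframe and put
$$\vartheta=\vartheta^1+i\vartheta^2,\qquad \partial=\nabla_1-i\nabla_2,\qquad\bar\partial=\nabla_1+i\nabla_2 .$$
For a real function $\eta$ we have $d\eta=\operatorname{Re}(\partial\eta\,\vartheta)$ and $\Delta\eta=\bar\partial\partial\eta$.

Let $\mathbb S$ be the square root of the bundle of $(1,0)$-forms. For sections $u,v$ of $\mathbb S$, the product $uv\,\vartheta$ is a one-form, and $d(uv\,\vartheta)=i\bar\partial(uv)\,dA$. Since $\mathbb S$ has degree $-1$, the operator $\bar\partial:\mathbb S\to\bar{\mathbb S}$ is invertible.

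For positive functions $P,Q$, consider the system
$$\bar\partial u=\tfrac s2Q\bar v,\qquad\bar\partial v=-\tfrac s2P\bar u.\tag{2.1}$$
This is a self-adjoint weighted Dirac eigenvalue problem for the spinor $(u,\bar v)$. Let $s_*(P,Q)$ be its least positive eigenvalue, and put
$$\mathcal W_\tau(P,Q)=\int\min_{\theta\in\mathbb R}\Big(\tfrac w2\big(Pe^\theta+Qe^{-\theta}\big)+\theta\Delta\tau\Big)dA .$$

**Theorem D.** *For every metric $\sigma$ on $S^2$, all $P,Q>0$ and all $\tau\in\mathcal T$,*
$$\mathcal W_\tau(s_*P,s_*Q)\le\int_{\hat\Sigma}\hat H .$$

We prove this in Sections 3–6. First we deduce Theorem A.

Let $e_4$ be the future normal of $\Omega$ and $e_3$ the outward normal of $\Sigma$ in $\Omega$. We use the convention $k(X,Y)=\langle\nabla_XY,e_4\rangle$. Write the Hodge decomposition of $\alpha=k(e_3,\cdot)|_\Sigma$ as $d\varphi+*d\varphi'$, and set
$$P=(H+\operatorname{tr}_\Sigma k)e^{-\varphi},\qquad Q=(H-\operatorname{tr}_\Sigma k)e^{\varphi}.$$
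Then $PQ=|\vec H|^2$. Changing the normal frame translates $\theta$, so $\mathcal W_\tau=\mathcal W_\tau(P,Q)$. The number in Theorem A is $s_*=s_*(P,Q)$.

The next lemma is Witten's argument [Wi] with a chiral boundary condition; compare [HM, Ra].

**Lemma 2.1.** *For a filling, $s_*\ge1$. If $s_*=1$, every solution of (2.1) with $s=1$ extends, after the change of gauge (2.2) below, to a parallel spacetime spinor on $\Omega$.*

*Proof.* Use two-component spinors, with Clifford multiplication given by the Pauli matrices $\mathsf s_i$. Put $\tilde\nabla_i=\nabla_i+\frac12k_{ij}\mathsf s_j$ and $\tilde D=\mathsf s_i\tilde\nabla_i$. On the boundary write $\psi=(u,\bar v)$ in the eigenspaces of $\mathsf s_3$. Witten's identity and the energy condition give
$$
\begin{aligned}
\int_\Omega|\tilde\nabla\psi|^2-|\tilde D\psi|^2\le\int_{\partial\Omega}\Big[&\operatorname{Re}\big(v\bar\partial u-u\bar\partial v+(\alpha_1+i\alpha_2)uv\big)\\
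&-\tfrac12(H+\operatorname{tr}_{\partial\Omega}k)|u|^2-\tfrac12(H-\operatorname{tr}_{\partial\Omega}k)|v|^2\Big].
\end{aligned}
$$

Prescribe $u$ on $\Sigma$. On each other component impose $u=0$ or $v=0$, whichever makes the integrand nonpositive. These are elliptic boundary conditions for $\tilde D$ [BB].

A solution of the homogeneous problem is parallel and vanishes on $\Sigma$, so it is zero. The adjoint problem replaces $k$ by $-k$ and interchanges the roles of $u$ and $v$, so it also has no kernel. Hence $\tilde D\psi=0$ is solvable for every prescribed $u$.

On $\Sigma$ solve $\bar\partial F=\alpha_1+i\alpha_2$ with $\operatorname{Re}F=\varphi$, and write instead
$$\psi|_\Sigma=\big(e^{-F/2}u,\ \overline{e^{F/2}v}\big).\tag{2.2}$$
The integral over $\Sigma$ becomes $\int2\operatorname{Re}(v\bar\partial u)-\frac12P|u|^2-\frac12Q|v|^2$.

Let $(u,v)\neq0$ solve (2.1) with $s>0$. Integrating $\bar\partial(uv)$ gives $\int P|u|^2=\int Q|v|^2$. The solution $\psi$ with this $u$ has boundary value $(u,v')$ for some $v'$. Completing the square,
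$$\int_\Omega|\tilde\nabla\psi|^2\le\frac{s^2-1}2\int_\Sigma Q|v|^2-\frac12\int_\Sigma Q|v'-sv|^2 .$$
Both assertions follow. ∎

### Proof of Theorem A

**Part 1.** We have $\frac d{ds}\mathcal W_\tau(sP,sQ)\ge\int w\sqrt{PQ}\,dA$. Integrate from $1$ to $s_*$ and apply Theorem D.

**Part 3.** Lemma 2.1 gives a parallel spinor $\psi\ne0$. Put $Y_i=\langle\psi,\mathsf s_i\psi\rangle$. The null vector $K_\psi=|\psi|^2e_4-Y$ is parallel, so $\nabla Y=-|\psi|^2k$ and $Y^\flat$ is closed.

The Killing development $g-2Y^\flat dt$ on $\Omega\times\mathbb R$ (see [BC]) therefore induces $(g,k)$ and has the parallel null field $\partial_t$. The tangent bundle of a leaf of $\ker Y^\flat$, with its Levi-Civita connection, is $K_\psi^\perp/K_\psi$. The stabilizer of $\psi$ acts trivially on this quotient, so the leaves are flat.

**Part 2.** The "if" direction is [WY, Proposition 3.1]. Suppose $E(\tau)=0$. Then $s_*=1$, and by Theorem D the pair $(P,Q)$ maximizes $\mathcal W_\tau(s_*P,s_*Q)$ among all positive pairs.

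By first-order perturbation theory, the one-sided derivative of $s_*$ in a direction $(\dot P,\dot Q)$ is
$$-\max\int\dot P|u|^2+\dot Q|v|^2 .$$
The maximum is over solutions of (2.1) with $s=1$ and $\int P|u|^2+Q|v|^2=1$. Let $\theta$ be the minimizer in $\mathcal W_\tau(P,Q)$. Maximality gives, for all $\dot P,\dot Q$,
$$\int w(\dot Pe^\theta+\dot Qe^{-\theta})\le\Big(\int w(Pe^\theta+Qe^{-\theta})\Big)\max\int\dot P|u|^2+\dot Q|v|^2 .$$

The normalized pairs $(|u|^2,|v|^2)$ form a compact subset of a finite-dimensional space. By the Hahn–Banach theorem there are finitely many solutions $(u_i,v_i)$ with
$$\sum|u_i|^2=we^\theta,\qquad\sum|v_i|^2=we^{-\theta}.$$
Then $\bar\partial\sum u_iv_i=\frac w2(Qe^{-\theta}-Pe^\theta)=\Delta\tau$. Since $S^2$ has no holomorphic one-forms, $\sum u_iv_i=\partial\tau$.

Let $\psi_i$ be the parallel extensions and put $T=\frac12\sum K_{\psi_i}$. The part of $T$ tangent to $\Sigma$ is $-\nabla\tau$, and $\langle T,T\rangle=-w^2+|\nabla\tau|^2=-1$. Since $T$ is not null, the $\psi_i$ span the spinor bundle. The boundary conditions then exclude any other boundary component.

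Moreover, $T\Omega\oplus\mathbb Re_4$ has a parallel trivialization by $\mathbb R^{3,1}$ in which $T=\partial_t$. The inclusion of $T\Omega$ becomes a closed $\mathbb R^{3,1}$-valued one-form. Its spatial part defines a flat metric on $\Omega$ with boundary metric $\sigma+d\tau^2$.

By the rigidity of ovaloids, $\Sigma$ develops onto $\hat\Sigma$. Since $\vec H$ points inward, $\Omega$ lies on the convex side. Gluing in the exterior of $\hat\Sigma$ gives a complete flat manifold with a Euclidean end, which must be $\mathbb R^3$. Thus $\Omega$ is a spacelike graph over the convex body, with boundary $X_\tau$. ∎

## 3. A functional on pairs of spinors

By scaling and continuity, Theorem D reduces to the following statement:
$$s_*(P,Q)>1\quad\Longrightarrow\quad\mathcal W_\tau(P,Q)\le\int_{\hat\Sigma}\hat H .\tag{3.1}$$
Fix such data and a number $0<\epsilon<1/10$.

We construct functionals $\mathcal S_r$, one for each parallel surface of $\hat\Sigma$. Up to small errors, they have three properties:

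- $\mathcal S_0\ge\mathcal W_\tau(P,Q)$ on a half-dimensional subspace.
- At critical points above the level $8\pi r$, the derivative $\partial_r\mathcal S_r$ is at least $8\pi$.
- For large $r$, $\mathcal S_r\le\int\hat H+8\pi r$ on a cycle that has nonzero intersection number with the subspace.

A deformation argument then gives (3.1).

### 3.1. Parallel surfaces

Identify $\Sigma$ with the unit sphere by the Gauss map of $\hat\Sigma$. Let $d\omega$ be the round area form and $R$ the inverse of the shape operator. The parallel surface at distance $r\geq0$ has metric $(R+r)^2$ and second fundamental form $A=R+r$. Put
$$\sigma_r=(R+r)^2-d\tau^2,\qquad t=\frac1{1+r}.$$
A dot denotes $\partial_r$. We have $\sigma_0=\sigma$ and $\dot\sigma_r=2A$. The metrics $t^2\sigma_r$ form a smooth family for $t\in[0,1]$, round at $t=0$, so their elliptic estimates are uniform.

**Conventions.** In Sections 3–6, pointwise norms and the symbols $\nabla,\Delta,\partial,dA,w$ refer to $\sigma_r$. Lebesgue norms, Sobolev norms and measures of sets refer to the round metric. The symbol $\|\cdot\|$ denotes the $H^{1/2}$ norm.

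Write $A=h\sigma_r+\mathring A$, with $\mathring A=\operatorname{Re}(\mathring h\,\vartheta^2)$. The Gauss equation of the parallel surface reads $(h^2-|\mathring h|^2)\,dA=w\,d\omega$. Define
$$\Gamma=\frac{h^2}{h^2-|\mathring h|^2},\qquad m\,d\omega=\frac{2h}w\,dA,\qquad\beta\,d\omega=\Delta\tau\,dA .$$
Smoothness in $t$ gives
$$
\begin{gathered}
h=O(t),\qquad \mathring h,\ \Gamma-1,\ w-1=O(t^2),\qquad\beta=O(1),\\
m=\frac2t+O(1),\qquad m\ge\frac ct,\qquad\dot m=2+O(t^2).
\end{gathered}\tag{3.2}
$$

We use the coframes $\vartheta=\vartheta_*\circ\sqrt{\sigma_r}$, where $\vartheta_*$ is a round coframe. They identify the bundles $\mathbb S$ for all $r$.

### 3.2. The functional

From now on $\Psi=(u,v)$, where $u$ and $v$ are sections of $\mathbb S\otimes\mathbb C^2$. The product $u\cdot v$ is complex bilinear. Put
$$a=|u|^2,\qquad b=|v|^2,\qquad\zeta=u\cdot v,\qquad\rho=\sqrt{ab},\qquad\lambda=\sqrt{\rho^2-|\zeta|^2},$$
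$$y=1-\lambda,\qquad\theta=\tfrac12\log(a/b),\qquad L=\log(3+a+b).$$
Define the quadratic form
$$\mathcal Q_r(\Psi)=\operatorname{Re}\int(v\cdot\bar\partial u-u\cdot\bar\partial v)\,dA=\operatorname{Re}\int i\vartheta\wedge(v\cdot\nabla u-u\cdot\nabla v).\tag{3.3}$$
The connection on $\mathbb S$ cancels in the last expression, so $\mathcal Q_r$ is linear in $\vartheta$.

The motivation is as follows. Formally, critical points of $\mathcal Q_r+\int\theta\Delta\tau\,dA$ under the constraint $\lambda=1$ are Weierstrass data for isometric immersions of $\sigma_r$ into $\mathbb R^{3,1}$ with time function $\tau$. We regularize $\theta$ and replace the constraint by a penalty.

Let $\chi$ be a smooth cutoff, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. Put
$$\theta_*=\log\frac{1+a}{1+b},\qquad\tilde\theta=\theta_*+\chi(\rho)(\theta-\theta_*).$$
This is smooth in $\Psi$ and equals $\theta$ when $\rho\ge\frac12$. Use the identity $\theta-\theta_*=\log\rho+\log(1+1/b)-\log(1+a)$ when $a\le b$, and the symmetric identity otherwise. They give $|\tilde\theta|\le CL$ and $|a\partial_a\tilde\theta|+|b\partial_b\tilde\theta|\le C$. Where $\rho>0$ they also give
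$$\rho|\nabla(\theta-\tilde\theta)|\le C\,1_{\{\rho\le1/2\}}\Big(|\nabla\rho|+\frac{|\nabla u|}{1+a}+\frac{|\nabla v|}{1+b}\Big).\tag{3.4}$$

Let $G\ge0$ be a smooth function, equal to a constant $G_0$ on $[0,1-3\epsilon]$ and to $0$ on $[1-2\epsilon,\infty)$. The constant $G_0$ is chosen in Lemma 3.1.

For parameters $M,\kappa_0\ge1$, set
$$\kappa=\kappa_0t^{1/4}e^{M(1-t)},\qquad\Lambda=\frac{\kappa+\kappa^2}t,\qquad\delta=\Lambda^{-1/2}.$$
Then $\kappa\ge\kappa_0t$, and $t\Lambda\to0$ as $r\to\infty$. Also
$$
\begin{gathered}
\dot\kappa=(Mt^2-t/4)\kappa,\qquad-\dot\delta\ge\tfrac14(t+Mt^2)\delta,\\
(1+\kappa)^2\le1+2t\Lambda\le3\Lambda,\qquad\int_0^\infty t\delta\,dr\le3\kappa_0^{-1/2}.
\end{gathered}\tag{3.5}
$$
Put
$$\Phi(\lambda)=\frac{(1+\kappa y)_+^3-1}{3\kappa},\qquad f(\lambda)=-\Phi'(\lambda)=(1+\kappa y)_+^2 .$$
Fix a smooth nondecreasing function $j$ with $0\le j(x)\le x$, $j=0$ near $0$, and $j(x)=x$ for $x\ge\frac12$. Let $j_r(\lambda)=t\,j(\lambda/t)$. Finally, define
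$$\Upsilon_1=\beta\tilde\theta+G(\rho/w)-\delta L^{3/2},\qquad\Upsilon=m\,\Phi(j_r(\lambda))+\Upsilon_1,$$
$$\mathcal S_r(\Psi)=\mathcal Q_r(\Psi)+\int\Upsilon\,d\omega .$$

In Sections 3–5, the constants $C,c>0$ may depend on $\sigma,\tau,P,Q,\epsilon$. **They do not depend on $r$, $M$ or $\kappa_0$.** The function $\Upsilon_1$ depends on $\Psi$ only through $a$ and $b$, and
$$
\begin{gathered}
|a\partial_a\Upsilon_1|+|b\partial_b\Upsilon_1|\le C(1+\delta L^{1/2}),\\
\sqrt a\,|\partial_a\Upsilon_1|\le C(1+\sqrt b),\qquad\sqrt b\,|\partial_b\Upsilon_1|\le C(1+\sqrt a).
\end{gathered}\tag{3.6}
$$

For fixed parameters and bounded $r$, the function $\Upsilon$ is locally $C^{2,1}$ in $\Psi$, and its first derivatives grow at most linearly. Thus $\int\Upsilon\,d\omega$ is $C^1$ in $(r,\Psi)\in[0,\infty)\times L^2$. By elliptic bootstrapping, critical points of $\mathcal S_r$ in $H^{1/2}$ are $C^{2,\alpha}$.

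At $r=0$, put $\mathcal N_s(\Psi)=\mathcal Q_0(\Psi)-\frac s2\int(Pa+Qb)\,dA$. Since $s_*>1$, these forms are nondegenerate for $0\le s\le1$.

**Lemma 3.1.** *One can choose $G_0$ so that, for all large $\kappa_0$ and all $\Psi$,*
$$\mathcal S_0(\Psi)\ge\mathcal N_1(\Psi)+\mathcal W_\tau\big((1-4\epsilon)P,(1-4\epsilon)Q\big)-\epsilon .$$

*Proof.* Consider the expression $\frac{1-\epsilon}2(Pa+Qb)+\tilde\theta\Delta\tau$. Where $\rho\ge(1-3\epsilon)w$, it is at least the integrand of $\mathcal W_\tau((1-4\epsilon)P,(1-4\epsilon)Q)$, because $a=\rho e^\theta$, $b=\rho e^{-\theta}$ and $\tilde\theta=\theta$.

Elsewhere it is bounded below, because $|\tilde\theta|\le CL$. Choose $G_0$ to make up the difference there.

Finally, $\Phi\ge-1/(3\kappa)$ and $L^{3/2}\le C(1+a+b)$. So for large $\kappa_0$,
$$\int(m\,\Phi\circ j_r-\delta L^{3/2})\,d\omega+\frac\epsilon2\int(Pa+Qb)\,dA\ge-\epsilon .\qquad∎$$

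Put $\gamma_0=\lambda\,j_r'(\lambda)f(j_r(\lambda))$. Then $0\le\gamma_0\le C\lambda f$, and $\gamma_0=\lambda f$ when $\lambda\ge t/2$.

**Lemma 3.2.** *For every $\Psi$, we have $\Upsilon\le m+C\Lambda-\frac\delta2L^{3/2}$ and*
$$\mathcal S_r(\Psi)-\tfrac12d\mathcal S_r(\Psi)\Psi\le8\pi r+C\Lambda-\frac\delta2\int L^{3/2}d\omega .$$

*Proof.* The left side is the integral of
$$m(\Phi\circ j_r+\gamma_0)+\Upsilon_1-(a\partial_a+b\partial_b)\Upsilon_1 .$$
The function $\Phi+\lambda f$ is nonincreasing, so it is at most $\Phi(0)\le1+t\Lambda$. The modification by $j_r$ changes it by $O(t\Lambda)$. Now use (3.2), (3.6) and Young's inequality $CL\le\frac\delta2L^{3/2}+C'\Lambda$. ∎

## 4. Monotonicity at critical points

**Proposition 4.1.** *There are constants $M$ and $C_0$ such that the following holds for all large $\kappa_0$. If $\Psi$ is a critical point of $\mathcal S_r$ with $\mathcal S_r(\Psi)\ge8\pi r$, then*
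$$\dot{\mathcal S}_r(\Psi)\ge8\pi-C_0t\delta .$$

The proof occupies the rest of this section.

### Step 1. The time function of a critical point

Define $\xi,p,q$ by
$$2\xi\lambda^2dA=m\gamma_0\,d\omega,\qquad p\,dA=-\partial_a\Upsilon_1\,d\omega,\qquad q\,dA=-\partial_b\Upsilon_1\,d\omega,$$
with $\xi=0$ near $\lambda=0$. The Euler–Lagrange equations are
$$\bar\partial u=\xi(a\bar v-\bar\zeta u)+q\bar v,\qquad\bar\partial v=-\xi(b\bar u-\bar\zeta v)-p\bar u.\tag{4.1}$$
With $\mu_1=pa+qb$, they give
$$\bar\partial\zeta=qb-pa,\qquad v\cdot\bar\partial u-u\cdot\bar\partial v=2\xi\lambda^2+\mu_1.\tag{4.2}$$
Since $\bar\partial\zeta$ is real, $\zeta=\partial\eta$ for a real function $\eta$. We normalize $\eta-\tau$ to have mean zero. We have $\Delta\eta\,dA=(a\partial_a-b\partial_b)\Upsilon_1\,d\omega$.

Define the bad set $\mathcal B$ and two error quantities by
$$\mathcal B=\{\lambda\le1-\epsilon\},\qquad e=\big\|1_{\mathcal B}+\delta L^{1/2}\big\|_{L^3},\qquad\ell=1_{\mathcal B}+\delta L^{1/2}+e .$$
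Lemma 3.2 gives $e\le C$. Directly from the definitions,
$$e\ge\delta,\qquad|\mathcal B|\le e^3,\qquad\|\ell\|_{L^3}\le Ce,\qquad\|L\|_{L^{3/2}}\le\Lambda e^2 .$$

Outside $\mathcal B$ we have $\tilde\theta=\theta$. Hence $|\Delta(\eta-\tau)|\,dA\le C\ell\,d\omega$ everywhere, and
$$\|\eta-\tau\|_{W^{2,3}}\le Ce,\qquad|\nabla(\eta-\tau)|\le Cte,\qquad|\zeta|=|\nabla\eta|\le Ct.\tag{4.3}$$
Outside $\mathcal B$, this implies $\rho\ge(1-\epsilon)w-Ce$. So $G'(\rho/w)$ can be nonzero there only if $e\ge c$. Consequently
$$|G'(\rho/w)|\le C\ell,\qquad|\mu_1|\,dA\le C\ell\,d\omega.\tag{4.4}$$

### Step 2. The Gauss equation

Where $\rho>0$, put
$$\mu=2\xi\lambda^2+\frac{\lambda^2}{\rho^2}\mu_1,\qquad S=v\cdot\partial u-u\cdot\partial v-\zeta\Big(\frac{\bar u\cdot\partial u}a-\frac{\bar v\cdot\partial v}b\Big).$$
Both vanish where $\lambda=0<\rho$, because $\bar v$ is parallel to $u$ there. Set them equal to zero where $\rho=0$. Define $\gamma$ by $\mu\,dA=m\gamma\,d\omega$. By (4.4),
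$$|\gamma-\gamma_0|\le Ct\ell\,\lambda^2/\rho^2.\tag{4.5}$$
From (4.1) we get $\bar u\cdot\partial u=\partial a-q\zeta$ and $\bar v\cdot\partial v=\partial b+p\zeta$. Thus, where $\rho>0$,
$$v\cdot\partial u-u\cdot\partial v=S+2\zeta\,\partial\theta-\mu_1\zeta^2/\rho^2.\tag{4.6}$$

For a $2\times2$ matrix $N$, let $[N]=(\operatorname{tr}\mathsf s_iN)_{i=1}^3\in\mathbb C^3$. Then $[N]\cdot[N']=2\operatorname{tr}NN'-\operatorname{tr}N\operatorname{tr}N'$. By (4.1), the matrix
$$\bar\partial(uv^T)=(\xi a+q)\,\bar vv^T-(\xi b+p)\,uu^*$$
is Hermitian. Hence $[uv^T]=\partial X$ for a map $X:S^2\to\mathbb R^3$.

The trace identity shows that $X$ induces the metric $\lambda^2\sigma_r+d\eta^2$, whose area form is $\lambda\rho\,dA$. Where $\lambda>0$, a unit normal is $\nu=\frac\rho{2\lambda}[uu^*/a-\bar vv^T/b]$, and
$$\Delta X\cdot\nu=-\frac\rho\lambda\,\mu,\qquad\partial\partial X\cdot\nu=-\frac\rho\lambda\,S .$$
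So the Gauss curvature of $X$ times its area form equals $\frac\rho{4\lambda^3}(\mu^2-|S|^2)\,dA$.

We compute the same form intrinsically. Let $K$ be the curvature of $\sigma_r$, and put $B(\eta)=\Delta\eta\,\nabla\eta-\nabla^2\eta(\nabla\eta)$. With $W=\sqrt{1+|\nabla\eta|^2}$, the graph metric $\sigma_r+d\eta^2$ has curvature form
$$\Big(\frac KW+\frac{\det\nabla^2\eta}{W^3}\Big)dA=\Big(K+\operatorname{div}\frac{B(\eta)}{W(1+W)}\Big)dA .$$
The equality follows from $\operatorname{div}B(\eta)=2\det\nabla^2\eta-K|\nabla\eta|^2$.

Now replace $\sigma_r$ by $\lambda^2\sigma_r$. This changes $W$ to $\rho/\lambda$, and the one-form $B$ to $\lambda^{-2}(B+|\nabla\eta|^2d\log\lambda)$. The curvature form of $X$ is therefore $(K-\operatorname{div}Y)\,dA$, where
$$Y=\frac1\rho\Big(\nabla\lambda-\frac{B(\eta)}{\lambda+\rho}\Big)=\nabla\log(\lambda+\rho)-\frac{\Delta\eta\,\nabla\eta}{\rho(\lambda+\rho)}.\tag{4.7}$$
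Taking $\lambda=1$ and $\eta=\tau$ gives $d\omega=(K-\operatorname{div}Y_0)\,dA$, with $Y_0=-B(\tau)/(w(1+w))$. We conclude that on $\{\lambda>0\}$,
$$\frac\rho{4\lambda^3}\big(\mu^2-|S|^2\big)dA=d\omega-\operatorname{div}(Y-Y_0)\,dA.\tag{4.8}$$

### Step 3. The function $\lambda$ is bounded

Let $\lambda_1\ge2$. On $\{\lambda>\lambda_1\}$ we have $f\le(1-\kappa)_+^2$ and $\Gamma\rho/(w\lambda)\le1+Ct^2$. Since $\kappa\geq\kappa_0t$, for large $\kappa_0$ we obtain there
$$\frac{\rho\mu^2}{4\lambda^3}dA=\Gamma\frac\rho{w\lambda}\Big(\frac\gamma\lambda\Big)^2d\omega\le(1-t+t\mathsf g)\,d\omega,\qquad\mathsf g=\frac{C(\ell+\ell^2)}{\lambda_1}.$$
Fix $\lambda_1$ so large that the mean $\bar{\mathsf g}$ of $\mathsf g$ is at most $\frac12$.

Let $Z_1=\nabla\log(\lambda+\rho)-(Y-Y_0)$ on $\{\lambda>\lambda_1\}$, and $Z_1=0$ elsewhere. By (4.3) and (4.7), the one-form dual to $Z_1$ is bounded in $L^3$. The function $\mathsf g$ is bounded in $L^{3/2}$. So the equation
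$$\Delta\varphi\,dA=\operatorname{div}Z_1\,dA-t(\mathsf g-\bar{\mathsf g})\,d\omega$$
has a solution bounded in $W^{1,3}\subset C^0$.

By (4.8), the function $\log(\lambda+\rho)-\varphi$ is strictly subharmonic on $\{\lambda>\lambda_1\}$ in the sense of distributions. Its maximum is therefore attained where $\lambda\le\lambda_1$. Hence
$$\lambda\le\rho\le C.$$

### Step 4. The derivative in $r$

We have $\dot\vartheta=(h+i\varrho)\vartheta+\overline{\mathring h}\,\bar\vartheta$ for a real function $\varrho$. By (3.3) and (4.2),
$$\dot{\mathcal Q}_r=\int\Big(h(2\xi\lambda^2+\mu_1)-\operatorname{Re}\big(\overline{\mathring h}\,(v\cdot\partial u-u\cdot\partial v)\big)\Big)dA .$$
On $\{\rho=0\}$, the expression $v\cdot\partial u-u\cdot\partial v$ vanishes almost everywhere. We also have
$$\operatorname{Re}\big(\overline{\mathring h}\,\zeta\,\partial\theta\big)=\mathring A(\nabla\theta,\nabla\eta),\qquad\int\dot\beta\,\tilde\theta\,d\omega=2\int\mathring A(\nabla\tilde\theta,\nabla\tau)\,dA .$$
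Using (4.4) and (4.6), we obtain
$$
\begin{aligned}
\dot{\mathcal S}_r\ge{}&\int\big(h\mu-|\mathring h||S|\big)dA+\int\partial_r(m\,\Phi\circ j_r)\,d\omega\\
&-\dot\delta\int L^{3/2}d\omega-|R_1|-|R_2|-Cte,
\end{aligned}\tag{4.9}
$$
where
$$R_1=2\int\mathring A\big(\nabla\tilde\theta,\nabla(\tau-\eta)\big)dA,\qquad R_2=2\int_{\rho>0}\mathring A\big(\nabla(\theta-\tilde\theta),\nabla\eta\big)dA .$$

To control $S$, we use the nondecreasing weight $n(\lambda)=\min(\lambda^2/f,n_0)$. The constant $n_0\ge2$ is fixed in Step 5. Where $\lambda>0$,
$$|\mathring h||S|\le\frac{n\rho}{4\lambda^3}|S|^2+\frac{\lambda^3}{n\rho}|\mathring h|^2 .$$
Write $Y-Y_0=(\nabla\lambda-Z)/\rho$, where
$$Z=\frac{B(\eta)}{\lambda+\rho}-\frac{\rho\,B(\tau)}{w(1+w)} .$$

Multiply (4.8) by $(n-\varepsilon)_+$, which is supported in $\{\lambda>0\}$. Integrate by parts, use $2\langle\nabla\lambda,\nabla\lambda-Z\rangle\ge|\nabla\lambda|^2-|Z|^2$, and let $\varepsilon\downarrow0$. This gives
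$$\int\big(h\mu-|\mathring h||S|\big)dA\ge\int I\,d\omega+\mathcal D-R_3,\tag{4.10}$$
where
$$I=n+2\Gamma\gamma-\Gamma\frac{n\rho}{w\lambda^3}\gamma^2-(\Gamma-1)\frac{w\lambda^3}{n\rho}\qquad(I=0\text{ where }\lambda=0),$$
$$\mathcal D=\int_{\lambda>0}\frac{n'}{2\rho}|\nabla\lambda|^2dA,\qquad R_3=\int_{\lambda>0}\frac{n'}{2\rho}|Z|^2dA .$$
The limit is justified by monotone convergence, since Steps 5 and 6 show that the terms of $I$ are integrable and $R_3$ is finite.

### Step 5. The terms without derivatives

Put $\mathcal U=\{n<n_0\}$, which contains $\{\lambda\le1\}$. Put $\phi=\kappa\,\partial_\kappa\Phi\ge0$. By (3.5),
$$\partial_r(m\Phi)=\dot m\,\Phi+m(Mt^2-t/4)\phi .$$

**Outside $\mathcal U$.** Here $1<\lambda\le C$, $f\le\min(1,\lambda^2/n_0)$ and $|\Phi|+\phi\le C$. Thus
$$I+\partial_r(m\Phi)\ge n_0-C-Cn_0t(\ell+\ell^2),$$
with $C$ independent of $n_0$. Fix $n_0\ge C+2$.

**On $\mathcal U$.** Here $f\ge1/n_0$, so $\kappa y>-1$ and $\phi=\kappa y^2(1+\frac23\kappa y)$. It follows that
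$$\tfrac12\phi\le\Phi-y\le2\phi,\qquad\kappa y^2\le3\phi,\qquad0\le(f-1)y\le3\phi .$$
Recall that $j_r(\lambda)\le\lambda$ and $\partial_rj_r=O(t^2)$, and that $j_r(\lambda)=\lambda$ outside $\mathcal B$. For large $M$, (3.2) gives
$$\partial_r(m\,\Phi\circ j_r)\ge2y+\big(\tfrac12+cMt\big)\phi-Ct^2|y|-Ctf1_{\mathcal B}.\tag{4.11}$$

By (4.5), replacing $\gamma$ by $\gamma_0$ changes $I$ by $O(t\ell+t\ell^2)$. Where $\lambda\le t/2$, the result is $O(tf)$. Where $\lambda\ge t/2$, with $z=\rho/w$, it is
$$n+2\lambda f-z\lambda f-(\Gamma-1)\lambda f\,\frac{(z-1)^2}z .$$
By (4.3), we have $z=\lambda+O(t)$ and $\lambda\le Cz$ everywhere. Outside $\mathcal B$ we have the better estimate $z=\lambda+O(t^2(|y|+e))$. Therefore
$$I\ge n+2\lambda f-\lambda^2f-C\Big(t\ell+t\ell^2+tf1_{\mathcal B}+t^2f(|y|+e)\Big).\tag{4.12}$$

The main terms of (4.11) and (4.12) combine as in the Shi–Tam monotonicity:
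$$n+2\lambda f-\lambda^2f+2y=2+n(f-1)^2+2\lambda y(f-1)\ \ge\ 2+n(f-1)^2 .$$

To collect the errors, put
$$\mathcal G=\int_{\mathcal U}n(f-1)^2d\omega,\qquad\mathcal E=te+t^2\Lambda e^3+t\int_{\mathcal U}\phi\,d\omega .$$

- The integrals of $t\ell$, $t\ell^2$ and $tf1_{\mathcal B}$ are $O(\mathcal E)$, because $f\le1+2t\Lambda$.
- We have $f|y|\le|y|+3\phi$ and $t^2|y|\le t\kappa y^2+t^3/\kappa\le3t\phi+Ct\delta$. Since $\delta\le e$, these terms also contribute $O(\mathcal E)$.
- The term $Ct^2fe$ needs attention only where $f>2$ outside $\mathcal B$. There $f\le Cn(f-1)^2$ and $f\le3\Lambda$. Young's inequality bounds it by $\frac14n(f-1)^2+Ct^2\Lambda e^3$.

Altogether,
$$\int\big(I+\partial_r(m\,\Phi\circ j_r)\big)d\omega\ge8\pi+\tfrac34\mathcal G+\big(\tfrac12+cMt\big)\int_{\mathcal U}\phi\,d\omega-C\mathcal E.\tag{4.13}$$

### Step 6. The remainders

**The term $R_1$.** Integration by parts gives
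$$|R_1|\le Ct^2\|L\|_{L^{3/2}}\|\eta-\tau\|_{W^{2,3}}\le Ct^2\Lambda e^3 .$$

**The term $R_3$.** Let $\ell_2=t^{-2}|\nabla^2(\eta-\tau)|$, so that $\|\ell_2\|_{L^3}\le Ce$. On $\mathcal B$ we have $n'\le C\lambda$ and $|Z|\le Ct^2(1+\ell_2)$. This part contributes at most $Cte$.

On $\mathcal U\setminus\mathcal B$ we have $n'\le C(1+\kappa)$ and $|Z|\le Ct^3(|y|+e+\ell_2)$. This part contributes at most
$$Ct^4(1+\kappa)\Big(\int_{\mathcal U}y^2d\omega+e^2\Big)\le C\mathcal E,$$
because $t\le\kappa$ and $1+\kappa\le2\Lambda^{1/2}\le2\Lambda e$. So $R_3\le C\mathcal E$.

**The term $R_2$.** By (3.4) and $|\nabla\eta|\le\rho$,
$$|R_2|\le C\int_{0<\rho\le1/2}\Big(|\nabla\rho|+\frac{|\nabla u|}{1+a}+\frac{|\nabla v|}{1+b}\Big)d\omega .$$
The domain of integration lies in $\mathcal B$. There $|\nabla\rho|\le\frac\lambda\rho|\nabla\lambda|+|\nabla^2\eta|$ and $n'\ge2\lambda/f$. So the first term contributes at most $\mathcal D+C\mathcal E$.

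For the other two terms, apply Stokes' theorem to the one-form $\operatorname{Im}(\bar u\cdot\nabla u)/(1+a)$. It gives
$$\Big|\int\big(|\partial u|_u^2-|\bar\partial u|_u^2\big)dA\Big|\le C\int|K|\,dA\le C,\qquad|x|_u^2:=\frac{|x|^2}{1+a}-\frac{|\bar u\cdot x|^2}{(1+a)^2}.$$
Note that $|x|^2/(1+a)^2\le|x|_u^2\le|x|^2/(1+a)$. By (4.1) and (3.6), $|\bar\partial u|\le Ct(1+f)(1+|u|)$. Hence
$$\int\frac{|\nabla u|^2}{(1+a)^2}dA\le C\int(1+f^2)\,d\omega\le C\big(1+\Lambda\mathcal G+t^2\Lambda^2e^3\big).$$
The same holds for $v$. By the Cauchy–Schwarz inequality, these two terms contribute at most
$$Cte^{3/2}\big(1+\Lambda^{1/2}\mathcal G^{1/2}+t\Lambda e^{3/2}\big)\le\tfrac14\mathcal G+C\mathcal E .$$

### Step 7. Conclusion

Combining (3.5), (4.9), (4.10), (4.13) and Step 6 gives
$$\dot{\mathcal S}_r\ge8\pi+\big(\tfrac12+cMt\big)\int_{\mathcal U}\phi\,d\omega+\tfrac14(t+Mt^2)\,\delta\int L^{3/2}d\omega-C\mathcal E .$$
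On $\mathcal B$ we have $\phi\ge ct\Lambda$. Also $\Lambda e^3\le4\big(\Lambda|\mathcal B|+\delta\int L^{3/2}d\omega\big)$. So, with a smaller $c$,
$$\dot{\mathcal S}_r\ge8\pi+cMt\int_{\mathcal U}\phi\,d\omega+c(t+Mt^2)\Lambda e^3-C\mathcal E .$$
Fix $M\ge C/c$. Then
$$\dot{\mathcal S}_r\ge8\pi+t(c\Lambda e^3-Ce)\ge8\pi-C_0t\Lambda^{-1/2}.\qquad∎$$

## 5. A cycle for large $r$

Fix $M$ as in Proposition 4.1, and a large $\kappa_0$. Let $\mathcal Q_*$ be the form (3.3) on the round unit sphere. On that sphere put
$$\mathsf J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad Du=\mathsf J^{-1}\overline{\bar\partial u}.$$
The operator $D$ is real linear and self-adjoint on $\mathbb S\otimes\mathbb C^2$. Its square is the square of the Dirac operator, so its eigenvalues are $\pm1,\pm2,\dots$.

A Killing spinor gives a section $u_0$ with $Du_0=u_0$, $|u_0|=1$ and $\partial u_0=0$. The eigenspace for the eigenvalue $1$ is $(\mathbb R\oplus\mathfrak{su}(2))u_0$.

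Write $u=U+V$ and $v=\mathsf J(U-V)$. Then
$$\mathcal Q_*=2(DU,U)-2(DV,V),\qquad\lambda=|\mathsf d|,\qquad\mathsf d=|U|^2-|V|^2+2i\operatorname{Im}\langle V,U\rangle .$$

Split $H^{1/2}=\mathcal H^+\oplus\mathcal H^-$. The space $\mathcal H^-$ consists of pairs with $U$ in the negative and $V$ in the positive spectral subspace of $D$. The space $\mathcal H^+$ has the opposite signs. By (3.3), the forms $\mathcal Q_r-t^{-1}\mathcal Q_*$ are uniformly bounded on $H^{1/2}$. So $\pm\mathcal Q_r$ is coercive on $\mathcal H^\pm$ for large $r$.

Let $\Psi_0$ be given by $(U,V)=(u_0,0)$. Let $\mathcal H'\subset\mathcal H^-$ be the hyperplane $V\perp u_0$. With the boost $\mathsf b_s(u,v)=(e^{s/2}u,e^{-s/2}v)$, define
$$\mathcal C(s,\Xi)=\mathsf b_s(\Psi_0+\Xi),\qquad(s,\Xi)\in\mathbb R\times\mathcal H' .$$
Boosts preserve $\mathcal Q_r$, $\lambda$ and $\rho$.

**Lemma 5.1.** *For all large $r$, $\ \sup\mathcal S_r\circ\mathcal C\le\int_{\hat\Sigma}\hat H+8\pi r+Ct$.*

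*Proof.* By (3.3),
$$\mathcal Q_r(\Psi_0)=\int\operatorname{tr}\sqrt{\sigma_r}\,d\omega\le\int\operatorname{tr}(R+r)\,d\omega=\int_{\hat\Sigma}\hat H+8\pi r .$$
For large $r$ we have $t\Lambda\le1$, and Lemma 3.2 gives $\mathcal S_r\circ\mathcal C\le t^{-1}(C-c\|\Xi\|^2)$. So we may assume $\|\Xi\|\le C$.

*The leading term.* We claim that
$$\mathcal Q_*(\Psi_0+\Xi)-2\int\lambda\,d\omega\le-c\|\Xi\|^2.\tag{5.1}$$
In the variables $(U,V)$, write $\Xi=(U',\mathsf qu_0+V')$. Here $\mathsf q\in\mathfrak{su}(2)$, and $V'$ lies in the eigenspaces with eigenvalue at least $2$. The left side of (5.1) equals
$$2((D-1)U',U')-2((D-1)V',V')-2\int(|\mathsf d|-\operatorname{Re}\mathsf d)\,d\omega .$$
Since $\int|\mathsf d|\le C$, the Cauchy–Schwarz inequality shows that this is at most
$$-c\big(\|U'\|^2+\|V'\|^2+\|\operatorname{Im}\mathsf d\|_{L^1}^2\big).$$
The map $[u_0]:S^2\to\mathbb{CP}^1$ is onto, so $\operatorname{Im}\langle\mathsf qu_0,u_0\rangle\not\equiv0$ when $\mathsf q\neq0$. Hence $|\mathsf q|\le C(\|\operatorname{Im}\mathsf d\|_{L^1}+\|U'\|+\|V'\|)$. This proves (5.1).

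*The penalty.* We have $m(\Phi\circ j_r-y)\le C\Lambda y^2$. Also $\int y^2\le C\|\Xi\|^2$, because $H^{1/2}\subset L^4$. Since $\mathcal Q_*(\Psi_0)=8\pi$, (3.2) and (5.1) give
$$\mathcal Q_r(\Psi_0+\Xi)+\int m\,\Phi\circ j_r\,d\omega\le\mathcal Q_r(\Psi_0)-\frac ct\|\Xi\|^2+C\|\Xi\|+C\Lambda\|\Xi\|^2 .$$

*The term $\Upsilon_1$.* Let $O=\{|\Xi|>\epsilon/10\}$, so that $|O|\le C\|\Xi\|^2$. On $O$ we have $\Upsilon_1\le C\Lambda$. On the complement $O^c$, for large $r$, we have $G=0$, $\tilde\theta=s+O(|\Xi|)$ and $L\ge|s|/2$.

Since $\int\beta\,d\omega=0$, we have $|\int_{O^c}\beta\,d\omega|\le C\min(|O|,|O^c|)$. Therefore
$$s\int_{O^c}\beta\,d\omega-c\delta|s|^{3/2}|O^c|\le|O|\sup_s\big(C|s|-c\delta|s|^{3/2}\big)\le C\Lambda|O| .$$
So $\int\Upsilon_1\,d\omega\le C\|\Xi\|+C\Lambda\|\Xi\|^2$. Since $t\Lambda\to0$, maximizing over $\|\Xi\|$ finishes the proof. ∎

## 6. Proof of Theorem D

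Fix $r_1$ so large that Lemma 5.1 holds with $Ct<\epsilon$, and that $\pm\mathcal Q_{r_1}$ is coercive on $\mathcal H^\pm$. In this section, unnamed constants may depend on all the parameters.

Let $\mathfrak d_ru=\bar\partial u\,dA/d\omega$, and put $T_r(u,v)=(\mathfrak d_r^{-1}\mathfrak d_{r_1}u,\,v)$. The maps $T_r$ form a smooth family of automorphisms of $L^2$ and of $H^{1/2}$. We have $T_{r_1}=1$ and $\mathcal Q_r\circ T_r=\mathcal Q_{r_1}$. For $0\le r\le r_1$, define
$$J_r=\mathcal S_r\circ T_r-\int_{\hat\Sigma}\hat H-8\pi r-(C_0+1)\int_r^\infty t\delta\,dr' .$$
Then $J_r-\mathcal Q_{r_1}$ is $C^1$ on $[0,r_1]\times L^2$, and its gradient has linear growth. By Lemma 5.1, $J_{r_1}\circ\mathcal C<\epsilon$. By Proposition 4.1,
$$J_r(\Psi)=\epsilon\ \text{ and }\ dJ_r(\Psi)=0\quad\Longrightarrow\quad\dot J_r(\Psi)>0.\tag{6.1}$$

We will use the following fact.

> $(*)$ If $\|\Psi_i\|\to\infty$ and $\|\Psi_i\|\le C\|\Psi_i\|_{L^2}$, then $\int L(T_r\Psi_i)^{3/2}d\omega\to\infty$, uniformly for $r\in[0,r_1]$.

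Indeed, otherwise some subsequence of $T_{r_i}\Psi_i/\|\Psi_i\|$ tends to zero in measure. It is precompact in $L^2$, so it tends to zero in $L^2$. This contradicts the hypothesis.

**Reduction to finite dimensions.** Let $\mathcal H_N$ consist of the pairs $(U,V)$ in the span of the eigensections of $D$ with eigenvalues in $[-N,N]$. Let $\mathcal H_N^\pm$ and $\mathcal H_N'$ be its intersections with $\mathcal H^\pm$ and $\mathcal H'$. We claim that for large $N$:

(i) the implication (6.1) holds for $J_r|_{\mathcal H_N}$;

(ii) the forms $\mathcal N_s\circ T_0$ are nondegenerate on $\mathcal H_N$ for $0\le s\le1$.

Suppose (i) fails at points $(r_N,\Psi_N)$ with $N\to\infty$. Testing the critical point equation with $\Psi_N^+-\Psi_N^-$ gives $\|\Psi_N\|\le C(1+\|\Psi_N\|_{L^2})$. By Lemma 3.2 and $(*)$, the sequence is bounded in $H^{1/2}$.

A subsequence converges, weakly in $H^{1/2}$ and strongly in $L^2$, to a critical point of some $J_r$. Both $\dot J_r$ and $J_r(\Psi)-\frac12dJ_r(\Psi)\Psi$ are continuous on $[0,r_1]\times L^2$. So the limit contradicts (6.1).

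The same compactness argument, applied to null vectors of unit $L^2$ norm, proves (ii). Fix such an $N$.

By (ii), the form $\mathcal N_1\circ T_0$ has the same signature on $\mathcal H_N$ as $\mathcal N_0\circ T_0=\mathcal Q_{r_1}$. It is therefore positive definite on a subspace $F$ with $\dim F=\dim\mathcal H_N^+$. Since $\mathcal Q_{r_1}\ge\mathcal N_1\circ T_0$, the space $F$ is a maximal positive subspace for $\mathcal Q_{r_1}$.

**Deformation.** By Lemma 3.2 and $(*)$, we have $dJ_r(\Psi)\Psi>0$ whenever $J_r(\Psi)=\epsilon$ and $\Psi\in\mathcal H_N$ is large. This fact, (i) and a partition of unity give a smooth vector field $\mathcal V(r,\Psi)$ on $\mathcal H_N$ with three properties:

- $\dot J_r+dJ_r(\mathcal V)>0$ where $J_r=\epsilon$;
- $\mathcal V=0$ where $J_r\le0$;
- outside a fixed ball, $\mathcal V$ is a nonnegative multiple of $\Psi$.

Solve $d\Psi/dr=\mathcal V$ backward from $r_1$ to $0$. The third property ensures that solutions exist on the whole interval. The first ensures that the inequality $J_r<\epsilon$ is preserved.

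The restriction of $\mathcal C$ to $\mathbb R\times\mathcal H_N'$ is thereby deformed to a map $\mathcal C_0$ with $J_0\circ\mathcal C_0<\epsilon$.

**The deformed cycle meets $F$.** In the variables $(U,V)$, the projection of $\mathcal C$ onto $\mathcal H_N^-$ along $\mathcal H_N^+$ is
$$(s,U,V)\longmapsto\big(\cosh\tfrac s2\,U,\ \sinh\tfrac s2\,u_0+\cosh\tfrac s2\,V\big).$$
This is a homeomorphism onto $\mathcal H_N^-$. In particular $\mathcal C$ is proper.

The function $\mathcal Q_{r_1}\circ\mathcal C$ is bounded above. By Lemma 3.2 and $(*)$, it follows that $J_r\circ\mathcal C\to-\infty$ at infinity, uniformly in $r$. So the deformation is stationary outside a compact set of parameters.

Join $\mathcal H_N^+$ to $F$ by a path of maximal $\mathcal Q_{r_1}$-positive subspaces. The projections of $\mathcal C$ onto $\mathcal H_N^-$ along these subspaces form a proper homotopy. Indeed, if a projection stayed bounded while $\mathcal C\to\infty$, then $\mathcal Q_{r_1}\circ\mathcal C$ would tend to $+\infty$.

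Hence the projection of $\mathcal C_0$ along $F$ is proper and has degree $\pm1$. So some $\Psi\in F$ satisfies $J_0(\Psi)<\epsilon$.

**Conclusion.** For this $\Psi$ we have $\mathcal N_1(T_0\Psi)\ge0$. Lemma 3.1 and (3.5) give
$$\mathcal W_\tau\big((1-4\epsilon)P,(1-4\epsilon)Q\big)-\epsilon\le\mathcal S_0(T_0\Psi)\le\int_{\hat\Sigma}\hat H+\epsilon+3(C_0+1)\kappa_0^{-1/2}.$$
Let $\kappa_0\to\infty$, and then $\epsilon\to0$. This proves (3.1), and with it Theorem D. ∎

## 7. Global minimizers

To prove Theorem B, we apply Theorem A to the reference surface $X_{\tau_0}$ itself. We first show that it has a filling.

**Lemma 7.1.** *Let a spacelike surface in $\mathbb R^{3,1}$ be the graph of a function $\tau$ over a closed, positively curved surface $\hat\Sigma\subset\mathbb R^3$. If its mean curvature vector $\vec H_0$ is spacelike, then it bounds a smooth spacelike graph that is a filling.*

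*Proof.* Let $\nu$ be the outward normal of $\hat\Sigma$. It is also a spacelike normal of the graph, and convexity gives $\langle\vec H_0,\nu\rangle<0$. So $\vec H_0$ points inward, and any spacelike spanning graph is a filling.

We claim that $|\tau(x)-\tau(y)|\le c|x-y|$ on $\hat\Sigma$ for some $c<1$. Such a bound holds near the diagonal, because the surface is spacelike. If the claim fails, then $\tau(x)-\tau(y)-|x-y|$ attains its maximum at a pair $x\ne y$.

Put $\mathbf e=(x-y)/|x-y|$ and $\varphi(z)=\tau(z)-\mathbf e\cdot z$. Then $\varphi$ is critical at $x$ and at $y$. So the null vector $l=(1,\mathbf e)$ is normal to the graph at both points, and projection to $\mathbf e^\perp$ is an isometry on both tangent planes.

Move $x$ and $y$ so that their projections to $\mathbf e^\perp$ remain equal. The function being maximized is then $\varphi(x)-\varphi(y)$. Hence $\Delta\varphi(x)\le\Delta\varphi(y)$, where $\Delta$ is the Laplacian of the graph.

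On the other hand, $\Delta\varphi=-\langle\vec H_0,l\rangle$ has the sign of $\mathbf e\cdot\nu$ at both points. By convexity this is positive at $x$ and negative at $y$. This contradiction proves the claim.

Choose $c<c'<1$, and define
$$F(z)=\min_{y\in\hat\Sigma}\big(\tau(y)+c'|z-y|\big).$$
This is a $c'$-Lipschitz extension of $\tau$. For $z$ inside $\hat\Sigma$, a minimizer $y$ satisfies $|z-y|\le C\operatorname{dist}(z,\hat\Sigma)$. It also satisfies $z=y+s\,\mathbf e(y)$, where $\mathbf e(y)$ is the inward unit vector with tangential part $\nabla^{\hat\Sigma}\tau/c'$.

The pairs $(y,s)$ are smooth coordinates on an inner collar, and $F=\tau(y)+c's$ there. Mollifying $F$ away from the boundary gives a smooth extension with $|DF|<1$. ∎

**Proof of Theorem B.** Let $E^0$ be the energy of $X_{\tau_0}$, regarded as a physical surface. By Lemma 7.1 and Theorem A, we have $E^0\ge0=E^0(\tau_0)$ on $\mathcal T$.

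The next step is the comparison of [CWY, Theorem 1], phrased as a convexity statement. Up to a term linear in $\tau$,
$$8\pi(E-E^0)(\tau)=\int w\,F(\Delta\tau/w)\,dA,$$
where $F=F_{|\vec H_0|}-F_{|\vec H|}$ and $F_c(x)=\sqrt{c^2+x^2}-x\operatorname{arsinh}(x/c)$. We have
$$F''=\frac1{\sqrt{|\vec H|^2+x^2}}-\frac1{\sqrt{|\vec H_0|^2+x^2}}\ge0,\qquad F-xF'=\sqrt{|\vec H_0|^2+x^2}-\sqrt{|\vec H|^2+x^2}\ge0 .$$
So $(w,x)\mapsto wF(x/w)$ is convex and is nondecreasing in $w$. Since $w$ is convex in $\nabla\tau$, the functional $E-E^0$ extends to a convex functional on all of $C^\infty(\Sigma)$.

Both $E$ and $E^0$ are critical at $\tau_0$, so $\tau_0$ minimizes $E-E^0$. Therefore
$$E(\tau)\ge E(\tau_0)+E^0(\tau)\ge E(\tau_0).$$

Suppose equality holds. Strict convexity of $w$ gives $\nabla\tau=\nabla\tau_0$ wherever $|\vec H|<|\vec H_0|$. This proves the first uniqueness statement.

If $\tau_0=0$, then $E^0(\tau)=0$ and Theorem A(2) show that $\tau$ is the restriction of an affine function to the convex surface $X_0$. If its gradient vanishes on a nonempty open set, it is constant.

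In the time-symmetric case, $\tau=0$ is critical and admissible, and $E(0)=m_{BY}$ [MTX, §1]. Hence $m_{WY}=m_{BY}$. ∎

## 8. The Brown–York mass need not be a local minimum

We use the second variation formula of [MTX, Proposition 2.1]. In the time-symmetric case,
$$8\pi\,\delta^2E|_{0}(\eta)=\int_\Sigma\Big(\frac{(\Delta\eta)^2}H+(H_0-H)|\nabla\eta|^2-\mathrm{II}_0(\nabla\eta,\nabla\eta)\Big)dA,\tag{8.1}$$
where $H_0$ and $\mathrm{II}_0$ belong to the isometric embedding in $\mathbb R^3$. We make $H$ concentrate along a circle while $H_0$ stays bounded.

**Proof of Theorem C.** The unit sphere $S^3\subset\mathbb R^2\times\mathbb C$ is a time-symmetric slice of the Einstein static universe, which satisfies the dominant energy condition. For small $\varepsilon>0$, let
$$\Omega_\varepsilon=\Big\{(x_1,x_2,z)\in S^3:\ x_1\ge\sqrt{4x_2^2+\varepsilon^2|z|^2}\Big\}.$$

*The reference curvature is bounded.* Put $\mathsf M=\operatorname{diag}(-1,4,\varepsilon^2,\varepsilon^2)$. The boundary $\Sigma$ has second fundamental form $\mathsf M|_{T\Sigma}/|\mathsf Mx|$. This form is positive definite, with determinant $4\varepsilon^4/|\mathsf Mx|^4$. Since $|\mathsf Mx|^2\ge x_1^2\ge\varepsilon^2/2$, the Gauss curvature satisfies $1\le K\le17$.

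Write $z=be^{i\varphi}$ and $\sigma=ds^2+b^2d\varphi^2$, with $s=0$ on $\{x_2=0\}$. Integrating $b''=-Kb$ from a pole gives $b^2\le1-b'^2\le17b^2$. The principal curvatures of the embedding in $\mathbb R^3$ are $\sqrt{1-b'^2}/b$ and $Kb/\sqrt{1-b'^2}$. So $H_0\le C$, uniformly in $\varepsilon$.

*The physical curvature concentrates.* In $S^3$, the principal curvature along the circles is $\varepsilon^2/|\mathsf Mx|\le2\varepsilon$. The other principal curvature is the geodesic curvature of the convex profile curve in the hemisphere $\{x_1^2+x_2^2+b^2=1,\ b\ge0\}$.

As $\varepsilon\to0$, this curve converges to the two geodesic arcs $x_1=2|x_2|$. They meet at $b=1$ with exterior angle
$$\Theta=2\arctan2>2 .$$
The convergence is smooth away from this corner. By Gauss–Bonnet, the measures $d\mathfrak m=Hb\,ds$ converge to $\Theta$ times the point mass at $s=0$.

*The test function.* For an integer $n\ge1$, solve $\Delta\eta=-H\operatorname{Re}z^n$. In the conformal coordinate $\xi=\int_0^sds/b$, the solution is $\eta=F(\xi)\cos n\varphi$, where
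$$F(\xi)=\frac1{2n}\int e^{-n|\xi-\xi'|}\,b^n\,d\mathfrak m(\xi').$$
As $\varepsilon\to0$, $F$ converges uniformly to $\frac\Theta{2n}e^{-n|\xi|}$. Therefore
$$\int\frac{(\Delta\eta)^2}H\,dA=\pi\int b^{2n}d\mathfrak m\to\pi\Theta,\qquad\int|\nabla\eta|^2dA=\pi\int Fb^n\,d\mathfrak m\to\frac{\pi\Theta^2}{2n},$$
$$\int H|\nabla\eta|^2dA\ge\pi n^2\int F^2d\mathfrak m\to\frac{\pi\Theta^3}4 .$$

The upper limit of (8.1) is thus at most $\pi\Theta(1-\Theta^2/4)+C/n$, which is negative for large $n$. Fix such an $n$, and then a small $\varepsilon$.

Since $0$ is a critical point, $E(c\eta)<E(0)$ for small $c\ne0$. These time functions are admissible, because admissibility holds near $\tau=0$ [WY, Remark 1.1]. Hence $m_{WY}<m_{BY}$. ∎
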